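# The exact strength of the Minimalist Foundation and of its inductive and coinductive extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the proof-theoretic strength of the Minimalist Foundation MF. Its ordinal is $\varphi_\omega(0)$. With inductively generated covers, with or without coinductive positivity relations, it has the strength of $\mathrm{ID}_{<\omega^\omega}$. Neither excluded middle nor Church's thesis changes these strengths, and we axiomatize exactly the second-order arithmetical consequences of the classical theories. The axiom of choice raises the strength of the intensional level to exactly that of $\widehat{\mathrm{ID}}_1$ and of CZF+REA, respectively.

## 1. Introduction

The Minimalist Foundation was conceived by Maietti and Sambin and formalized in [M09] as a common core of the main foundations of mathematics. It has an intensional level mTT and an extensional level emTT. Maietti, Maschio and Rathjen extended it with inductive covers [MMR21] and coinductive positivity relations [MMR22], obtaining $\mathrm{MF_{ind}}$ and $\mathrm{MF_{cind}}$. We write EM for excluded middle, AC for the axiom of choice, and CT for formal Church's thesis.

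### Previous results

- mTT+AC+CT is interpretable in Feferman's $\widehat{\mathrm{ID}}_1$ (Ishihara, Maietti, Maschio and Streicher [IMMS]).
- $\mathrm{mTT_{cind}}$+AC+CT is consistent relative to CZF+REA [MMR22].
- mTT, emTT and emTT+EM are equiconsistent (Maietti and Sabelli [MS]).
- emTT+EM interprets ACA (see Contente and Maietti [CM]).

The exact strength of MF is stated as an open problem in [MMR22], [MS] and [CM]. The same problem for $\mathrm{MF_{ind}}$ and $\mathrm{MF_{cind}}$ is posed in [MMR22]. Both [MS] and [CM] ask whether these two extensions are equiconsistent with their classical versions. We solve all of these problems.

### New results

In what follows, MF denotes either level, and likewise for its extensions. Define two classical theories in the language $L_2$ of second-order arithmetic, both with full induction:

- $\mathsf S_0$ is ACA plus arithmetical transfinite recursion along $\omega^k$, for each standard $k$.
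- $\mathsf S_1$ is ACA plus bar induction plus $\Pi^1_1$ transfinite recursion along $\omega^k$, for each standard $k$.

**Theorem A.** The $L_2$-theorems of MF+EM are exactly those of $\mathsf S_0$. The $L_2$-theorems of $\mathrm{MF_{ind}}$+EM, and those of $\mathrm{MF_{cind}}$+EM, are exactly those of $\mathsf S_1$. This remains true if CT is added to the type theories.

**Theorem B.**

1. MF proves the same $\Pi^0_2$ sentences as $\mathsf S_0$. Its proof-theoretic ordinal is $\varphi_\omega(0)$.
2. $\mathrm{MF_{ind}}$ and $\mathrm{MF_{cind}}$ prove the same $\Pi^0_2$ sentences as $\mathsf S_1$ and $\mathrm{ID}_{<\omega^\omega}$. Their ordinal is $\psi_0(\Omega_{\omega^\omega})$.

Both statements remain true if EM, CT or both are added. In particular, $\mathrm{MF_{ind}}$, $\mathrm{MF_{cind}}$ and their classical versions are equiconsistent.

**Theorem C.** With or without CT:

1. mTT+AC is equiconsistent with $\widehat{\mathrm{ID}}_1$.
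2. $\mathrm{mTT_{ind}}$+AC and $\mathrm{mTT_{cind}}$+AC are equiconsistent with CZF+REA.

In Theorem C only the lower bounds are new. Together, the theorems show that the known upper bounds are sharp with AC and are not sharp without it.

### The idea

The realizability models of [IMMS, MMR21, MMR22] interpret small propositions by codes in a Martin-Löf universe. We avoid building a universe. A term will denote a pair consisting of a program and a set of numbers, and the program never inspects the set.

The set is obtained by comprehension and recursion on natural numbers. Each nested recursion multiplies the length of the required comprehension hierarchy by $\omega$. Since MF has no type of functions from subsets to subsets, the nesting depth is fixed by the syntax of the term. This gives the bound $\omega^\omega$, and MF attains every length below it.

## 2. The theories

### 2.1 Type theories

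We use the rules of [M09], which have the following shape. Types are collections, sets, propositions or small propositions. Sets and propositions are collections, and small propositions are both sets and propositions.

- Sets are closed under $\mathsf N_0,\mathsf N_1,\mathsf{List},+,\Sigma,\Pi$. In emTT they are also closed under effective quotients by small equivalence relations. The eliminators of sets act towards all collections.
- Collections are closed under $\Sigma$. They include a collection $\mathsf{Pr}$, and $A\to\mathsf{Pr}$ for each set $A$.
- Propositions are closed under the intuitionistic connectives, and under quantification and equality over collections. Their eliminators act only towards propositions. Small propositions use only quantification and equality over sets, except that in emTT equality on $\mathsf{Pr}$ is also small.
- A small proposition $\phi$ has a name $\ulcorner\phi\urcorner\in\mathsf{Pr}$, and $c\in\mathsf{Pr}$ determines a small proposition $\mathsf T(c)$.

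In mTT, $\mathsf{Pr}$ is $\mathsf{prop_s}$ and $\mathsf T(\ulcorner\phi\urcorner)=\phi$. In emTT, $\mathsf{Pr}$ is $\mathcal P(1)$, whose equality is logical equivalence, and $\mathsf T(c)$ is $\mathsf{Eq}(\mathsf{Pr},c,\ulcorner\top\urcorner)$. The theory emTT also has equality reflection, proof irrelevance, and the $\xi$- and $\eta$-rules.

We write $a\,\varepsilon\,V$ for $\mathsf T(\mathsf{Ap}(V,a))$, and $\{x:\phi\}$ for $\lambda x.\ulcorner\phi\urcorner$.

Let $A$ and $I(x)\ [x\in A]$ be sets. Let $V$ and $C(x,j)\ [x\in A,j\in I(x)]$ belong to $A\to\mathsf{Pr}$. The theory $\mathrm{MF_{ind}}$ adds a small predicate $x\lhd V$. It satisfies the following conditions on $P$, and it implies every propositional function $P$ that satisfies them:

$$x\,\varepsilon\,V\to P(x),\qquad \forall y\,(y\,\varepsilon\,C(x,j)\to P(y))\to P(x)\quad(j\in I(x)).$$

The theory $\mathrm{MF_{cind}}$ further adds a small predicate $x\ltimes V$. It satisfies the following condition on $P$, and it is implied by every $P$ that satisfies it:

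$$P(x)\to x\,\varepsilon\,V\wedge\forall j\in I(x)\,\exists y\,(y\,\varepsilon\,C(x,j)\wedge P(y)).$$

In both cases $P$ need not be small. At the intensional level these rules carry proof terms.

Put $\mathsf N=\mathsf{List}(\mathsf N_1)$ and $\mathcal P=\mathsf N\to\mathsf{Pr}$. We translate $L_2$ by letting numbers range over $\mathsf N$ and sets over $\mathcal P$. Equality of sets is defined extensionally, and is written $\doteq$ in type theory. Every translated formula respects $\doteq$. MF proves the axioms of Heyting arithmetic, induction for all propositions, and comprehension for all small predicates.

As in [MMR22], CT says that every element of $\mathsf N\to\mathsf N$ has a Kleene index. It does not concern arbitrary functional relations. AC is the scheme

$$\forall x\in A\,\exists y\in B\,R(x,y)\to\exists f\in A\to B\ \forall x\in A\,R(x,\mathsf{Ap}(f,x)).$$

Our lower bounds use only the instances where $A$ is a set and $B=\mathsf{Pr}$.

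### 2.2 Arithmetic

Fix a primitive recursive bijective pairing. Write

$$(H)_a=\{m:\langle a,m\rangle\in H\},\qquad H_{\prec a}=\{\langle b,m\rangle\in H:b\prec a\}.$$

Let $\prec_1$ be $<$. Put $\langle n,a\rangle\prec_{k+1}\langle n',a'\rangle$ if $n<n'$, or if $n=n'$ and $a\prec_k a'$. Then $\prec_k$ has order type $\omega^k$. Transfinite induction along it follows from $k$ nested ordinary inductions.

A *$\theta$-hierarchy along $\prec$* is a set $H$ such that

$$\forall a,m\,\big(\langle a,m\rangle\in H\leftrightarrow\theta(a,m,H_{\prec a})\big).$$

Let $\mathcal C_0$ be the class of arithmetical formulas and $\mathcal C_1$ the class of $\Pi^1_1$ formulas, with parameters. For $i=0,1$, let $\mathsf S_i^-$ be $\mathrm{ACA}_0$ plus the existence of $\theta$-hierarchies along $\prec_k$, for all $\theta\in\mathcal C_i$ and $k\ge1$. These hierarchies are provably unique.

The theory $\mathsf S_0$ is $\mathsf S_0^-$ plus full induction. The theory $\mathsf S_1$ is $\mathsf S_1^-$ plus full induction and the scheme BI: if transfinite induction along a set relation holds for all sets, it holds for any given formula.

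In the usual notation, $\mathsf S_0$ is $(\Pi^0_1\text{-CA})_{<\omega^\omega}$. Indeed, an arithmetical step costs a fixed finite number $r$ of jumps, and $r\cdot\omega^k=\omega^k$. The theory $(\Pi^1_1\text{-CA})_{<\omega^\omega}$ lies between $\mathsf S_1^-$ and $\mathsf S_1$.

For a primitive recursive relation $<_*$ on the natural numbers, $\mathrm{WO}(<_*)$ says that $<_*$ is a linear order and that every progressive set contains all numbers. The *ordinal* of a theory is the supremum of the order types for which it proves WO.

### 2.3 Results used

Besides the upper bounds of [IMMS] and [MMR22] quoted above, we use the following facts.

**(F1)** $(\Pi^0_1\text{-CA})_{<\omega^\omega}$ has ordinal $\varphi_\omega(0)$. The theory $(\Pi^0_1\text{-CA})_{<\varepsilon_0}$, with arithmetical hierarchies along every standard ordinal below $\varepsilon_0$, is strictly stronger. It is equiconsistent with $\widehat{\mathrm{ID}}_1$. See [F64], [F82] and [BeP, §9].

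**(F2)** The theories $(\Pi^1_1\text{-CA})_{<\omega^\omega}$, $\mathrm{ID}_{<\omega^\omega}$ and $\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc})$ prove the same $\Pi^0_2$ sentences and have ordinal $\psi_0(\Omega_{\omega^\omega})$. The last is the intuitionistic theory of iterated accessibility definitions, recalled in §6.2. It proves transfinite induction for all its formulas up to each smaller ordinal. See [F70], [BuP] and [BFPS].

**(F3)** The intuitionistic theory IARI, recalled in §7, is equiconsistent with $\Delta^1_2\text{-CA}+\mathrm{BI}$ and with CZF+REA. See [GR], especially §6. These theories are strictly stronger than $\mathrm{ID}_{<\omega^\omega}$.

**(F4)** $\mathrm{ACA}_0$ proves Kleene's normal form theorem: a $\Pi^1_1$ formula holds iff a certain tree, arithmetical uniformly in the parameters, has no path [Si, §V.1]. Moreover, $\mathrm{ACA}_0+\mathrm{BI}$ proves $\omega$-model reflection: any given formula, if true, holds in a countable coded $\omega$-model containing its parameters [Si, §VIII.5].

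Consequently, for arithmetical $\theta$ and arbitrary $\chi$, $\mathsf S_1$ proves

$$\forall Y\,\theta(Y)\to\theta(\{n:\chi(n)\}).\tag{1}$$

To see this, suppose the conclusion fails and reflect its failure to a model $M$. The set $\{n:\chi^M(n)\}$ then refutes the premise.

## 3. Tame operations

Fix $i\in\{0,1\}$ and work in $\mathsf S_i^-$. Up to provable equivalence, $\mathcal C_i$ is closed under definition by arithmetical cases. It is also closed under substituting arithmetically defined sets for free set variables.

Call a set-valued operation $F(\vec n,\vec X)$ *tame of level $k$* if it has a definition

$$F(\vec n,\vec X)=\{m:\eta(m,\vec n,H)\}.$$

Here $H$ is the $\theta$-hierarchy along $\prec_k$ for some $\theta\in\mathcal C_i$ with parameters $\vec n,\vec X$. The formula $\eta$ is arithmetical and has **no set parameter other than $H$**. Every tame operation is $L_2$-definable and provably total.

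**Lemma 1.** The following hold, with further parameters allowed throughout.

(a) The operation $\{m:\theta(m)\}$ is tame for $\theta\in\mathcal C_i$.

(b) If $F(n)$ is tame, so is $\{\langle n,m\rangle:m\in F(n)\}$.

(c) If $F$ and $G(n,Z)$ are tame, there is a tame $K$ which provably satisfies $K(0)=F$ and $K(n+1)=G(n,K(n))$.

(d) Tame operations are closed under composition.

*Proof.* (a) Use a hierarchy all of whose rows are $\{m:\theta(m)\}$, and read off row $0$.

(b) Let $(\theta,\eta)$ define $F$. Put $Y^{[n]}=\{\langle b,m\rangle:\langle b,\langle n,m\rangle\rangle\in Y\}$ and

$$\theta'(a,\langle n,m\rangle,Y):\equiv\theta(a,m,Y^{[n]};n).$$

If $H$ is the $\theta'$-hierarchy, then $H^{[n]}$ is the $\theta$-hierarchy with parameter $n$. The required set is $\{\langle n,m\rangle:\eta(m,n,H^{[n]})\}$.

(c) Define the $n$-th *block* of $Y$ by $Y^{(n)}=\{\langle b,m\rangle:\langle\langle n,b\rangle,m\rangle\in Y\}$. An operation of level $k$ also has level $k+1$: run its hierarchy in every block and read block $0$. So we may assume that $F$ and $G$ have the same level $k$, with definitions $(\theta_F,\eta_F)$ and $(\theta_G,\eta_G)$. Put

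$$O_0(Y)=\{m:\eta_F(m,Y^{(0)})\},\qquad O_{n+1}(Y)=\{m:\eta_G(m,n,Y^{(n+1)})\}.$$

By the restriction on $\eta_F$ and $\eta_G$, membership in $O_n(Y)$ is given by one arithmetical formula whose only set parameter is $Y$. Define $\theta\in\mathcal C_i$ by

$$\theta(\langle0,a\rangle,m,Y):\equiv\theta_F(a,m,Y^{(0)}),$$

$$\theta(\langle n+1,a\rangle,m,Y):\equiv\theta_G(a,m,Y^{(n+1)};n,O_n(Y)).$$

Let $H$ be the $\theta$-hierarchy along $\prec_{k+1}$. The restriction of $H$ below $\langle n,a\rangle$ contains all earlier blocks in full, and its $n$-th block is $(H^{(n)})_{\prec_k a}$. Therefore $H^{(0)}$ is the $\theta_F$-hierarchy, and $H^{(n+1)}$ is the $\theta_G$-hierarchy with parameters $n,O_n(H)$. Hence $K(n)=O_n(H)$ satisfies the equations and has level $k+1$.

(d) Apply (c) and take $K(1)$. Repeat for several arguments. ∎

Thus a set defined by a $\mathcal C_i$-condition from finitely many tame operations is tame. The numerical arguments of those operations may be quantified or given by arithmetical functions: first collect all their values by (b), then apply (a) and (d).

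**Lemma 2.** $\mathsf S_i$ is conservative over $\mathsf S_i^-$ for $\Pi^1_1$ sentences.

*Proof.* Fix an $\mathsf S_i$-proof of $\forall X\,\sigma(X)$, with $\sigma$ arithmetical. Argue in $\mathsf S_i^-$ and fix $X$. Consider the following finitely many operations:

- the hierarchy operations used in the proof;
- join, Turing jump, and the $e$-th set computable from a given set (empty if the index is not total);
- if $i=1$, the leftmost path of a tree (empty if there is no path).

All are tame. For the last, the leftmost path is arithmetical in the $\Pi^1_1$ set of nodes that lie on no path.

By Lemma 1, there is a tame operation sending $Z$ to a set whose rows list the rows of $Z$ and all values of these operations on them. Iterate it, starting with a set whose rows are all $X$, and collect the iterates. This gives a countable coded $\omega$-model $M\ni X$ of $\mathrm{ACA}_0$ closed under the listed operations.

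Formulas in $\mathcal C_i$ are absolute for $M$, by (F4) when $i=1$. So $M$ satisfies the hierarchy axioms used in the proof. Each class of numbers definable in $M$ is a set, by arithmetical comprehension. Hence $M$ satisfies each instance of induction. If $i=1$, well-foundedness is absolute, so $M$ also satisfies each instance of BI. Relativizing the proof to $M$ gives $\sigma(X)$. ∎

## 4. The model

We interpret MF+EM+CT in $\mathsf S_0$, and $\mathrm{MF_{cind}}$+EM+CT in $\mathsf S_1$. Types become partial equivalence relations (PERs), as in the recursive models of [Be]. The idea of treating functions computationally while allowing noncomputable relations also occurs in [M12].

All recursions on syntax and inductions on derivations take place in the metatheory. Each expression is translated to $L_2$, so no truth predicate is needed.

### 4.1 Raw syntax and values

We interpret raw expressions, ignoring type annotations on terms. We treat $A\to\mathsf{Pr}$ as a $\Pi$-type, and write $\mathsf{Eq}$ for the equality proposition of either level.

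Call a raw type *small* if it is built without $\mathsf{Pr}$, where $\mathsf T(c)$ and $\mathsf{Eq}(\mathsf{Pr},c,c')$ count as small atoms and subterms are not inspected. We admit only raw expressions in which the following are small:

- the domain of each $\Pi$;
- the type arguments of $\mathsf{List}$, $+$, quotients, $\lhd$ and $\ltimes$;
- the proposition in each $\ulcorner\phi\urcorner$.

These restrictions are preserved by substitution. By inspection of the formation rules, derivable judgements obey them, and all derivable sets and small propositions are small in this sense.

Let $D$ be the set of closed untyped $\lambda$-terms modulo $\beta$-conversion. Represent each class by its least Gödel number. Then $D$ and its application operation are arithmetically definable. Fix $o\in D$ and the usual combinators $\mathsf{pair},\mathsf{fst},\mathsf{snd}$. Put

$$\mathsf{inl}\,d=\lambda fg.fd,\quad \mathsf{inr}\,d=\lambda fg.gd,\quad \mathsf{nil}=\mathsf{inl}\,o,\quad \mathsf{cons}\,s\,d=\mathsf{inr}(\mathsf{pair}\,s\,d).$$

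These constructors are injective, and $\mathsf{inl}$ and $\mathsf{inr}$ have disjoint ranges by the Church–Rosser theorem. So an element of $D$ is a list $[d_1,\dots,d_n]$ in at most one way. A fixed-point combinator gives $\mathsf{rec}$ with

$$\mathsf{rec}\,a\,l\,\mathsf{nil}=a,\qquad \mathsf{rec}\,a\,l\,(\mathsf{cons}\,s\,d)=l\,s\,d\,(\mathsf{rec}\,a\,l\,s).$$

A *value* is a pair $v=(v^\circ,v^\bullet)$, with *program* $v^\circ\in D$ and *set part* $v^\bullet\subseteq\mathbb N$. We identify $d\in D$ with the value $(d,\varnothing)$. Writing $\oplus$ for the even–odd join, put

$$\pi_1(d,X\oplus Y)=(\mathsf{fst}\,d,X),\qquad \pi_2(d,X\oplus Y)=(\mathsf{snd}\,d,Y),\qquad v\cdot d=(v^\circ d,(v^\bullet)_d).$$

An *environment* $\rho$ assigns values to finitely many variables. In $L_2$ it is a tuple of number and set variables.

### 4.2 Interpretation

By simultaneous recursion we define a value $[\![t]\!]\rho=(t^\circ\rho,t^\bullet\rho)$ for each term, a relation $\sim_{A,\rho}$ on values for each type, and a condition $\rho\models\phi$ for each proposition.

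**Terms.** The expression $t^\circ$ is an untyped $\lambda$-term. We obtain $t^\circ\rho$ by substituting the programs of $\rho$ for its variables.

| $t$ | $t^\circ$ | $t^\bullet\rho$ |
|---|---|---|
| $x$ | $x$ | $\rho(x)^\bullet$ |
| $\star$, $\mathsf{El}_{\mathsf N_0}(a)$, proof terms | $o$ | $\varnothing$ |
| $\mathsf{El}_{\mathsf N_1}(a,c)$ | $c^\circ$ | $c^\bullet\rho$ |
| $\langle a,b\rangle$ | $\mathsf{pair}\,a^\circ b^\circ$ | $a^\bullet\rho\oplus b^\bullet\rho$ |
| $\mathsf{El}_\Sigma(a,(x,y)c)$ | $(\lambda xy.c^\circ)(\mathsf{fst}\,a^\circ)(\mathsf{snd}\,a^\circ)$ | $c^\bullet\rho[x:=\pi_1[\![a]\!]\rho,\ y:=\pi_2[\![a]\!]\rho]$ |
| $\lambda x.b$ | $\lambda x.b^\circ$ | $\{\langle d,m\rangle:d\in D,\ m\in b^\bullet\rho[x:=d]\}$ |
| $\mathsf{Ap}(f,a)$ | $f^\circ a^\circ$ | $(f^\bullet\rho)_{a^\circ\rho}$ |
| sum and list constructors | the corresponding combinator applied to the programs | $\varnothing$ |
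| $\mathsf{El}_+(a,(x)b,(y)c)$ | $a^\circ(\lambda x.b^\circ)(\lambda y.c^\circ)$ | see below |
| $\mathsf{El}_{\mathsf{List}}(s,a,(x,y,z)l)$ | $\mathsf{rec}\,a^\circ(\lambda xyz.l^\circ)\,s^\circ$ | see below |
| quotient class $[a]$ | $a^\circ$ | $a^\bullet\rho$ |
| $\mathsf{El}_Q(a,(x)c)$ | $(\lambda x.c^\circ)a^\circ$ | $c^\bullet\rho[x:=[\![a]\!]\rho]$ |
| $\ulcorner\phi\urcorner$ | $o$ | $\{0\}$ if $\rho\models\phi$, otherwise $\varnothing$ |

"Proof terms" means $\mathsf{true}$ and all terms headed by a constructor or eliminator of a proposition, including those of $\lhd$ and $\ltimes$.

The set part of $\mathsf{El}_+$ is $b^\bullet\rho[x:=d]$ if $a^\circ\rho=\mathsf{inl}\,d$. It is $c^\bullet\rho[y:=d]$ if $a^\circ\rho=\mathsf{inr}\,d$, and is empty otherwise.

The set part of $\mathsf{El}_{\mathsf{List}}$ is empty unless $s^\circ\rho$ is a list $[d_1,\dots,d_n]$. In that case it is $u_n^\bullet$, where

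$$u_0=[\![a]\!]\rho,\qquad u_{j+1}=[\![l]\!]\rho\big[x:=[d_1,\dots,d_j],\ y:=d_{j+1},\ z:=u_j\big].\tag{2}$$

The program $u_j^\circ$ is the result of applying $\mathsf{rec}\,a^\circ(\lambda xyz.l^\circ)$, evaluated at $\rho$, to $[d_1,\dots,d_j]$. So only the set parts in (2) require a recursive definition.

**Types.** Put $v^A=v^\circ$ if $A$ is small, and $v^A=v$ otherwise. We omit $\rho$ where it is unchanged.

| Type | $v\sim w$ holds iff |
|---|---|
| $\mathsf N_0$ | never |
| $\mathsf N_1$ | always |
| a proposition $\phi$ | $\rho\models\phi$ |
| $\mathsf{Pr}$ | $0\in v^\bullet\leftrightarrow0\in w^\bullet$ |
| $\Sigma_{x\in A}B$ | $\pi_1v\sim_A\pi_1w$ and $\pi_2v\sim_{B,\rho[x:=(\pi_1v)^A]}\pi_2w$ |
| $\Pi_{x\in A}B$ | $v\cdot d\sim_{B,\rho[x:=d]}w\cdot e$ for all $d,e\in D$ with $d\sim_Ae$ |
| $A+B$ | $v^\circ=\mathsf{inl}\,d$ and $w^\circ=\mathsf{inl}\,e$ with $d\sim_Ae$, or likewise for $\mathsf{inr}$ and $B$ |
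| $\mathsf{List}(A)$ | $v^\circ,w^\circ$ are lists of equal length whose corresponding entries are $\sim_A$-related |
| $A/R$ | $v^\circ\sim_Av^\circ$, $w^\circ\sim_Aw^\circ$ and $\rho[x:=v^\circ,y:=w^\circ]\models R$ |

**Propositions.** The connectives have their classical meaning. A quantifier over $x\in A$ ranges over the environments $\rho[x:=v^A]$ with $v\sim_Av$. Further,

$$\rho\models\mathsf{Eq}(A,a,b)\iff[\![a]\!]\rho\sim_A[\![b]\!]\rho,\qquad \rho\models\mathsf T(c)\iff0\in c^\bullet\rho.$$

For covers and positivity relations, define the following subsets of $D$:

$$A_\rho=\{d:d\sim_Ad\},\qquad I_d=\{e:e\sim_{I,\rho[x:=d]}e\},\qquad V_\rho=\{d\in A_\rho:0\in(V^\bullet\rho)_d\},$$

$$C_{d,e}=\{d'\in A_\rho:0\in(C^\bullet\rho[x:=d,j:=e])_{d'}\}.$$

Consider the monotone operators

$$\Phi(Y)=V_\rho\cup\{d\in A_\rho:\exists e\in I_d\ \,C_{d,e}\subseteq Y\},$$

$$\Psi(Y)=\{d\in V_\rho:\forall e\in I_d\ \,C_{d,e}\cap Y\ne\varnothing\}.$$

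Put

$$\mu=\{d:\forall Y\,(\Phi(Y)\subseteq Y\to d\in Y)\},\qquad \nu=\{d:\exists Y\,(Y\subseteq\Psi(Y)\wedge d\in Y)\}.$$

Then $\rho\models a\lhd V$ means $a^\circ\rho\in\mu$, and $\rho\models a\ltimes V$ means $a^\circ\rho\in\nu$.

**Lemma 3.** Let $i=0$ for expressions without $\lhd$ and $\ltimes$, and $i=1$ otherwise. The interpretation can be defined in $\mathsf S_i$ so that its clauses and the following properties hold provably.

(a) If $A$ is small, then $v\sim_Aw$ iff $v^\circ\sim_Aw^\circ$.

(b) For every term $t$, the operation $\rho\mapsto t^\bullet\rho$ is tame. For every small $A$, so is $\rho\mapsto\{\langle d,e\rangle:d,e\in D,\ d\sim_{A,\rho}e\}$.

(c) The interpretation of an expression $E$ depends only on its free variables. The interpretation of $E[a/x]$ at $\rho$ equals that of $E$ at $\rho[x:=[\![a]\!]\rho]$.

*Proof.* We prove (a) and (b) along with the recursive definition.

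Part (a) follows from the type table. The programs of $\pi_1v$, $\pi_2v$ and $v\cdot d$ do not depend on $v^\bullet$, and $\mathsf{Pr}$ is not small. In particular, quantification over a small type is quantification over numbers.

For (b), note that $t^\circ\rho$ is an arithmetical function of the programs of $\rho$. Apart from list elimination, $\lhd$ and $\ltimes$, every clause for a term or small type is arithmetical in finitely many previously defined tame operations. These are evaluated at environments formed from $\rho$, number variables and previously defined tame operations. So Lemma 1(a), (b) and (d) apply.

For list elimination, treat the code of $(d_1,\dots,d_n)$ as a number parameter. The programs $u_j^\circ$ are arithmetical functions of the number parameters. Hence the set parts in (2) are given by Lemma 1(c).

For $\lhd$ and $\ltimes$, the sets $A_\rho,V_\rho$ and the families $(I_d)$ and $(C_{d,e})$ are tame. The set $\mu$ and the complement of $\nu$ are $\Pi^1_1$ in them. So $\mu$ and $\nu$ are tame when $i=1$.

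Part (c) follows by structural induction. We use $(t[a/x])^\circ=t^\circ[a^\circ/x]$ and the invariance of smallness under substitution. For list elimination we also use induction on $j$ in (2). ∎

For types that are not small, $\sim_{A,\rho}$ is simply an $L_2$-formula. We never apply comprehension to it.

In [M09], mTT leaves $\mathsf T$ and $\ulcorner\cdot\urcorner$ implicit. To interpret that presentation, insert $\mathsf T$ where a term is used as a type, and insert $\ulcorner\cdot\urcorner$ where a compound proposition is used as a term. Insertion commutes with substitution up to replacing $\mathsf T(\ulcorner\phi\urcorner)$ by $\phi$. These have identical interpretations, so Lemma 3 applies unchanged.

### 4.3 Soundness

For a context $\Gamma=(x_1\in A_1,\dots,x_n\in A_n)$, write $\rho\approx\rho'$ if $\rho(x_j)\sim_{A_j,\rho}\rho'(x_j)$ for all $j$. A judgement in context $\Gamma$ is *valid* if each $A_j$ is a valid type in the preceding context, and the following holds whenever $\rho\approx\rho'$.

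- For $A\ type$: the relation $\sim_{A,\rho}$ is a PER and coincides with $\sim_{A,\rho'}$.
- For $A=B\ type$: both types are valid, and $\sim_{A,\rho}$ coincides with $\sim_{B,\rho'}$.
- For $a=b\in A$: the type $A$ is valid, and $[\![a]\!]\rho\sim_{A,\rho}[\![b]\!]\rho'$.

We read $a\in A$ as $a=a\in A$. For a valid context, $\approx$ is a PER.

**Proposition 4.** $\mathsf S_0$ proves the validity of each derivable judgement of MF+EM. The theory $\mathsf S_1$ does the same for $\mathrm{MF_{cind}}$+EM.

*Proof.* We use induction on derivations. Fix $\rho\approx\rho'$. We repeatedly use the following consequence of Lemma 3(a).

$(*)$ If $A$ is small and $v\sim_Av$, then $v\sim_Av^\circ$. So replacing $v$ by $v^\circ$ in an environment leaves valid types unchanged, and changes valid terms only up to $\sim$.

In each case below, the argument for a formation, introduction or elimination rule also proves its congruence rule, including $\xi$.

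*Structural rules.* The variable, conversion, symmetry and transitivity rules follow from the definition of validity. Weakening and the substitution rules, including substitution of equal terms, follow from Lemma 3(c). The inclusions between the four kinds of type do not change the interpretation.

*Formation.* Each entry of the type table is a PER when its components are PERs and its families respect them. For quotients, use the premise that $R$ is an equivalence relation. The components agree at $\rho$ and $\rho'$, so the resulting relations agree too. The same reasoning gives equal truth values for compound propositions. For $\mathsf{Eq}$, use symmetry and transitivity.

*Empty and singleton sets.* No value belongs to $\mathsf N_0$, so its elimination rule holds vacuously. Every value is $\sim_{\mathsf N_1}$-related to the value of $\star$. So a valid family over $\mathsf N_1$ is constant, which gives its elimination and computation rules.

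*Dependent sums.* Introduction follows from the projection equations. If $v\sim_\Sigma w$, their projections give related extensions of $\rho$ and $\rho'$, to which the elimination premise applies. Moreover, $v$ is related to the pair of its projections, so the target family is the same at both. This proves elimination. Computation follows from Lemma 3(c).

*Products.* We have

$$([\![\lambda x.b]\!]\rho)\cdot d=[\![b]\!]\rho[x:=d],\qquad [\![\mathsf{Ap}(f,a)]\!]\rho=([\![f]\!]\rho)\cdot(a^\circ\rho).$$

Introduction and $\eta$ follow directly. Elimination and $\beta$ follow using $(*)$. This case includes $A\to\mathsf{Pr}$.

*Disjoint sums.* Introduction follows from $(*)$. Suppose the related values to be eliminated have programs $\mathsf{inl}\,d$ and $\mathsf{inl}\,e$. The eliminator then has values $[\![b]\!]\rho[x:=d]$ and $[\![b]\!]\rho'[x:=e]$. By the premise, these are related in the target family at $\mathsf{inl}\,d$. Now $(*)$ gives elimination and computation. The case of $\mathsf{inr}$ is symmetric.

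*Lists.* Introduction follows from $(*)$. For elimination into a family $L$, let the related lists be $[d_1,\dots,d_n]$ and $[e_1,\dots,e_n]$. Let $u_j$ and $u'_j$ be the corresponding sequences (2). We claim that $u_j$ and $u'_j$ are related in $L$ at $[d_1,\dots,d_j]$, for all $j\le n$.

The premise on $a$ gives the case $j=0$, and the premise on $l$ gives the step. The claim is an $L_2$-formula, so full induction applies. Taking $j=n$ and using $(*)$ proves elimination. The computation rules follow from (2) and $(*)$.

*Quotients.* Introduction, equality of classes and effectiveness follow from the table and $(*)$. Suppose $v\sim_{A/R}w$. Then $v$ and $w$ belong to $A$ and satisfy $R$. The compatibility premise of the elimination rule therefore relates $[\![c]\!]\rho[x:=v]$ and $[\![c]\!]\rho'[x:=w]$ in the target family at $v$. This is the conclusion. Computation follows from Lemma 3(c).

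*The collection $\mathsf{Pr}$.* Its relation is equality of truth values. The types $\mathsf T(\ulcorner\phi\urcorner)$ and $\phi$ have the same relation, and the values of $\ulcorner\mathsf T(c)\urcorner$ and $c$ are related. Two names are related exactly when their propositions have the same truth value. These facts give the rules at both levels.

*Logic.* A true proposition relates all values, and a false one relates none. So a judgement $p\in\phi$ or $p=q\in\phi$, with $\phi$ valid, says only that $\phi$ is true throughout its context. This gives proof irrelevance and all computation rules for proofs. The connective and quantifier rules, and EM, become inferences of classical logic, with $(*)$ used for small quantifiers. Equality reflection follows from the clause for $\mathsf{Eq}$. Intensional equality elimination holds because valid propositions respect $\sim_A$.

*Covers and positivity.* Assume the formation premises are valid. Then $\Phi$ and $\Psi$ are the same at $\rho$ and $\rho'$. Also, for every $Y$, both $\Phi(Y)$ and $\Psi(Y)$ are unions of $\sim_A$-classes.

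Since $\mu$ and $\nu$ are sets, the Knaster–Tarski argument gives $\Phi(\mu)=\mu$ and $\Psi(\nu)=\nu$. So both respect $\sim_A$, which proves formation. The same equations give the two introduction rules for $\lhd$ and the two unfolding rules for $\ltimes$.

For a valid proposition $P(x)$, consider the class

$$Q=\{d\in A_\rho:\rho[x:=d]\models P\}.$$

The induction premises say that $\Phi(Q)\subseteq Q$. The statement $\Phi(Y)\subseteq Y\to\mu\subseteq Y$ holds for every set $Y$. It is arithmetical in $Y$, $\mu$ and the sets defining $\Phi$. By (1) it holds for $Q$, so $\mu\subseteq Q$. This proves induction.

Likewise, the coinduction premises say that $Q\subseteq\Psi(Q)$. Applying (1) to $Y\subseteq\Psi(Y)\to Y\subseteq\nu$ gives $Q\subseteq\nu$. This proves coinduction. ∎

**Proposition 5.** Every $L_2$-theorem of MF+EM+CT is provable in $\mathsf S_0$. Every $L_2$-theorem of $\mathrm{MF_{cind}}$+EM+CT is provable in $\mathsf S_1$.

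*Proof.* Let $\bar n=[o,\dots,o]$ have length $n$. Every value in $\mathsf N$ is related to exactly one $\bar n$. Primitive recursive function symbols receive their usual meaning, by their valid defining equations and induction.

A value $v$ in $\mathcal P$ determines the set $\{n:0\in(v^\bullet)_{\bar n}\}$. Every set $X$ arises in this way, from the value

$$\big(o,\ \{\langle d,0\rangle:d\text{ is a list whose length is in }X\}\big).$$

By induction on formulas, each $L_2$-sentence is therefore provably equivalent to its truth in the model.

It remains to verify CT. If $f$ is a value in $\mathsf N\to\mathsf N$, the function sending $n$ to the length of $f^\circ\bar n$ is total. Its graph is $\Sigma^0_1$, because $\beta$-convertibility is. Hence it has a Kleene index. So CT is true in the model, and Proposition 4 extends to it. ∎

## 5. Hierarchies inside MF

We now work intuitionistically, at either level. An *operator* is a term $F(a,Y)\in\mathcal P\ [a\in\mathsf N,Y\in\mathcal P]$, possibly with parameters, which provably respects $\doteq$ in $Y$. An *$F$-hierarchy along $\prec$* is an $H\in\mathcal P$ such that

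$$\forall a\quad(H)_a\doteq F(a,H_{\prec a}).$$

**Lemma 6.** In MF and its extensions, for each operator $F$ and each $k\ge1$, there is a term in the parameters of $F$ which is provably an $F$-hierarchy along $\prec_k$.

*Proof.* List elimination towards the collection $\mathcal P$ defines sequences of subsets by recursion. We use induction on $k$, for all operators at once.

For $k=1$, define

$$K_0=\varnothing,\qquad K_{n+1}=K_n\cup(\{n\}\times F(n,K_n)),\qquad H=\bigcup_n\{n\}\times F(n,K_n).$$

Induction gives $K_n\doteq H_{<n}$. So $(H)_n\doteq F(n,K_n)\doteq F(n,H_{<n})$.

For the step, put $\iota_n(Y)=\{\langle\langle n,b\rangle,m\rangle:\langle b,m\rangle\,\varepsilon\,Y\}$. Consider the operator

$$(a,Y)\mapsto F(\langle n,a\rangle,X\cup\iota_n(Y)),$$

with additional parameters $n$ and $X$. The induction hypothesis gives a term $B(n,X)$ which is a hierarchy for it along $\prec_k$. Define

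$$K_0=\varnothing,\qquad K_{n+1}=K_n\cup\iota_n(B(n,K_n)),\qquad H=\bigcup_n\iota_n(B(n,K_n)).$$

By induction, $K_n$ is the union of the first $n$ members of the last union. Hence

$$H_{\prec_{k+1}\langle n,a\rangle}\doteq K_n\cup\iota_n\big(B(n,K_n)_{\prec_ka}\big).$$

It follows that

$$(H)_{\langle n,a\rangle}\doteq(B(n,K_n))_a\doteq F\big(\langle n,a\rangle,H_{\prec_{k+1}\langle n,a\rangle}\big).\qquad∎$$

In $\mathrm{MF_{ind}}$, given $U,R\in\mathcal P$, take $A=\mathsf N$. Let $I(x)$ be the set of proofs of $x\,\varepsilon\,U$, and let $C(x,j)=\{y:\langle y,x\rangle\,\varepsilon\,R\}$. Define

$$\mathrm{Acc}(U,R)=\{x:x\lhd\varnothing\}.$$

By the cover rules, membership in this subset is the least propositional function $P$ satisfying

$$\forall x\,\big(x\,\varepsilon\,U\wedge\forall y\,(\langle y,x\rangle\,\varepsilon\,R\to P(y))\to P(x)\big).\tag{3}$$

By leastness, $\mathrm{Acc}$ respects $\doteq$ in both arguments.

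**Proof of Theorem A.** Proposition 5 gives the upper bounds.

Conversely, MF+EM contains ACA. Every arithmetical $\theta$ defines an operator $\{m:\theta(a,m,Y)\}$, so Lemma 6 gives all the hierarchy axioms of $\mathsf S_0$.

Now work in $\mathrm{MF_{ind}}$+EM, and write $\mathrm{Acc}(R)$ when $U$ is the full subset. If transfinite induction along $R$ holds for all subsets, then $\mathrm{Acc}(R)$ contains every number. Leastness in (3) then gives transfinite induction for every proposition. This proves BI.

For a tree, let the $R$-predecessors of a node be its children. If the tree has a path, induction on $\mathrm{Acc}(R)$ shows that no accessible node lies on it. Conversely, every inaccessible node has an inaccessible child. So if the root is inaccessible, choosing least such children defines a path arithmetically in $\mathrm{Acc}(R)$. Here paths are coded by their graphs, as usual in $L_2$.

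Thus a tree has no path iff its root is accessible. By (F4), every $\Pi^1_1$ formula is equivalent to a small proposition, uniformly in its parameters. Each $\theta\in\mathcal C_1$ therefore defines an operator, and Lemma 6 gives the hierarchy axioms of $\mathsf S_1$. ∎

## 6. Removing excluded middle

### 6.1 Arithmetical hierarchies

The next lemma combines Kripke semantics with Friedman's translation [Fr]. Related translations appear in [Av], and a transfer of well-foundedness proofs in an impredicative setting appears in [Br].

**Lemma 7.** Let $\mathsf M$ extend MF, and let $\mathcal O$ be a family of primitive recursive linear orders. Suppose $\mathsf M$ proves that each operator has a hierarchy along each order in $\mathcal O$. Let $\mathsf U$ be classical ACA plus arithmetical hierarchies along these orders. Then:

(a) every $\Pi^0_2$ theorem of $\mathsf U$ is provable in $\mathsf M$;

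(b) if $\mathsf U$ proves $\mathrm{WO}(<_*)$, so does $\mathsf M$.

*Proof.* Work in $\mathsf M$. Let $\sqsubseteq$ be a small preorder on $\mathsf N$, and let $E$ be a small downward closed predicate. For any predicate $\alpha$, put

$$\alpha^\perp(p):\equiv\forall q\sqsubseteq p\,(\alpha(q)\to E(q)).$$

Write classical formulas using only $\bot,\wedge,\to,\forall$. Define forcing as follows.

- $p\Vdash\bot$ iff $E(p)$.
- $p\Vdash s=t$ iff $s=t\vee E(p)$.
- $p\Vdash t\in X$ iff $\alpha^{\perp\perp}(p)$, where $\alpha(q)$ is $\langle t,q\rangle\,\varepsilon\,X$.
- $p\Vdash\sigma\to\tau$ iff $\forall q\sqsubseteq p\,(q\Vdash\sigma\to q\Vdash\tau)$.
- Forcing commutes with $\wedge$ and with both kinds of $\forall$.

Each predicate $\alpha(p)\equiv(p\Vdash\sigma)$ is downward closed, is implied by $E$, and is equivalent to $\alpha^{\perp\perp}$. For equations this follows from decidability. For membership it follows from $\beta^{\perp\perp\perp}\leftrightarrow\beta^\perp$ for downward closed $\beta$. It is immediate for $\bot$, and is preserved by $\wedge,\to,\forall$. So the usual soundness of Kripke semantics extends to double negation elimination, and classical logic is forced.

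For quantifier-free $\sigma$ without set variables, $p\Vdash\sigma$ is equivalent to $\sigma\vee E(p)$. The basic arithmetical axioms follow, and the equality axioms follow by cases on numerical equality. Induction is forced by induction in $\mathsf M$. For arithmetical $\theta$, the proposition $p\Vdash\theta(m)$ is small, and $\{\langle m,p\rangle:p\Vdash\theta(m)\}$ witnesses comprehension.

For a hierarchy axiom along $\prec$, put

$$Y^*=\{\langle\langle b,m\rangle,p\rangle:\langle b,\langle m,p\rangle\rangle\,\varepsilon\,Y\},\qquad F(a,Y)=\{\langle m,p\rangle:p\Vdash\theta(a,m,Y^*)\}.$$

This is an operator. Let $H$ be an $F$-hierarchy. Then

$$p\Vdash\langle a,m\rangle\in H^*\iff p\Vdash\theta(a,m,(H_{\prec a})^*).$$

By cases on the decidable relation $b\prec a$, forcing $\langle b,m\rangle\in(H_{\prec a})^*$ is equivalent to forcing $\langle b,m\rangle\in H^*\wedge b\prec a$. So $H^*$ is forced to be a $\theta$-hierarchy. Hence every theorem of $\mathsf U$ is forced.

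(a) Suppose $\mathsf U\vdash\forall x\exists y\,\delta(x,y)$, with $\delta$ a primitive recursive equation. Fix $x$. Let $\sqsubseteq$ be equality and let $E$ be the constant predicate $\exists y\,\delta(x,y)$. Then $\forall y\,\neg\delta(x,y)$ is forced. Its negation is forced too, being a theorem of $\mathsf U$. Therefore $E$ holds.

(b) By (a), $\mathsf M$ proves that $<_*$ is a linear order. Let $X$ be progressive. Take $\sqsubseteq$ to be $\le_*$, and put

$$E(p):\equiv\forall b\le_*p\ (b\,\varepsilon\,X),\qquad G=\{\langle a,p\rangle:p\le_*a\}.$$

Then

$$q\Vdash a\notin G\iff\forall r\le_*q\,(r\le_*a\to E(r)).\tag{4}$$

We claim that the complement of $G$ is forced to be progressive. Suppose $q\Vdash\forall b<_*a\ (b\notin G)$, and let $r\le_*q$ and $r\le_*a$. For each $b<_*r$ we have $q\Vdash b\notin G$, so (4) gives $E(b)$. Thus all predecessors of $r$ belong to $X$. Progressiveness gives $r\,\varepsilon\,X$, and hence $E(r)$. By (4), $q\Vdash a\notin G$, which proves the claim.

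Since $\mathsf U$ proves transfinite induction for complements of sets, every $p$ forces $p\notin G$. Now (4) gives $E(p)$, so $p\,\varepsilon\,X$. ∎

**Proof of Theorem B(1).** By Lemmas 6 and 7, MF proves every $\Pi^0_2$ sentence and every statement $\mathrm{WO}(<_*)$ provable in $\mathsf S_0$. Proposition 5 gives the converse, even with EM and CT. The ordinal is given by (F1). ∎

### 6.2 Inductive definitions

The theory $\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc})$ extends Heyting arithmetic as follows. For each $k$ and each pair of arithmetical formulas $\alpha(a,x,Y)$ and $\beta(a,x,y,Y)$, it has a predicate $Q$. Its axioms say that $(Q)_a$ satisfies the following condition on $P$, and is contained in every formula $P$ that satisfies it:

$$\forall x\,\big(\alpha(a,x,Q_{\prec_ka})\wedge\forall y\,(\beta(a,x,y,Q_{\prec_ka})\to P(y))\to P(x)\big).$$

Induction on numbers, and hence along $\prec_k$, is available for all formulas.

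**Proof of Theorem B(2).** In $\mathrm{MF_{ind}}$, define the operator

$$F(a,Y)=\mathrm{Acc}\big(\{x:\alpha(a,x,Y)\},\ \{\langle y,x\rangle:\beta(a,x,y,Y)\}\big).$$

Interpret $Q$ by the $F$-hierarchy of Lemma 6. Its closure and induction axioms follow from (3). So $\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc})$ embeds in $\mathrm{MF_{ind}}$, with arithmetic unchanged.

Write $\le$ for inclusion of $\Pi^0_2$ consequences. This embedding, Proposition 5, Lemma 2 and (F2) give

$$\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc})\le\mathrm{MF_{ind}}\le\mathrm{MF_{cind}}+\mathrm{EM}+\mathrm{CT}\le\mathsf S_1\le(\Pi^1_1\text{-CA})_{<\omega^\omega}\le\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc}).$$

So all these theories, and the intermediate type theories, have the same $\Pi^0_2$ consequences.

The statement WO is $\Pi^1_1$. Hence Proposition 5, Lemma 2 and (F2) bound the ordinals of the type theories by $\psi_0(\Omega_{\omega^\omega})$.

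Conversely, by (F2), for a standard order of any smaller type, $\mathrm{ID}^i_{<\omega^\omega}(\mathrm{acc})$ proves that every element is accessible. The embedding and (3) then give WO for that order in $\mathrm{MF_{ind}}$. ∎

## 7. The cost of choice

Lemma 6 iterates operations that are given by terms. Choice also lets us collect subsets that are merely proved to exist, and this makes longer hierarchies available.

**Lemma 8 (Replacement).** Work in mTT+AC. Let $U\in\mathcal P$, and let $\phi(n,Y)$ be a proposition that respects $\doteq$. Suppose that for each $n\,\varepsilon\,U$ there is a $Y$ with $\phi(n,Y)$, unique up to $\doteq$. Then there is $Z\in\mathcal P$ such that $\phi(n,(Z)_n)$ for all $n\,\varepsilon\,U$.

*Proof.* Let $A$ be the set of triples $(n,p,m)$, where $n,m\in\mathsf N$ and $p$ is a proof of $n\,\varepsilon\,U$. For each such triple there is $c\in\mathsf{Pr}$ with

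$$\exists Y\,\big(\phi(n,Y)\wedge(\mathsf T(c)\leftrightarrow m\,\varepsilon\,Y)\big).$$

AC gives $f\in A\to\mathsf{Pr}$ selecting such a $c$. Put

$$Z=\{\langle n,m\rangle:\exists p\in(n\,\varepsilon\,U)\ \mathsf T(f(n,p,m))\}.$$

Suppose $n\,\varepsilon\,U$ and $\phi(n,Y)$. By uniqueness, $\mathsf T(f(n,p,m))\leftrightarrow m\,\varepsilon\,Y$ for all $p$ and $m$. Hence $(Z)_n\doteq Y$. ∎

**Proof of Theorem C(1).** The upper bound, including CT, is [IMMS].

For the lower bound, let $\prec$ be a standard order of type below $\varepsilon_0$. Gentzen's well-ordering proof is intuitionistic and uses only full induction. So mTT proves transfinite induction along $\prec$ for all propositions.

Let $F$ be an operator. Call $Y$ *good for $a$* if its rows above $a$ are empty and $(Y)_b\doteq F(b,Y_{\prec b})$ for all $b\preceq a$. By transfinite induction, sets good for $a$ and $a'$ agree on all rows up to the smaller of the two. In particular, a set good for $a$ is unique up to $\doteq$.

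Suppose every $b\prec a$ has a good set. Lemma 8 collects these sets. Their union $W$ satisfies the recursion below $a$ and has no other nonempty rows. Then $W\cup(\{a\}\times F(a,W))$ is good for $a$. By transfinite induction, every $a$ has a good set. Collecting these by Lemma 8 and taking their union gives an $F$-hierarchy.

Lemma 7 now shows that mTT+AC proves every $\Pi^0_2$ theorem of $(\Pi^0_1\text{-CA})_{<\varepsilon_0}$. The result follows from (F1). ∎

**Proof of Theorem C(2).** The upper bound, including coinduction and CT, is [MMR22].

For the lower bound, recall that IARI [GR] is the intuitionistic $L_2$-theory with the following axioms beyond basic arithmetic:

- full induction and arithmetical comprehension;
- replacement for all formulas: $\forall n\in U\,\exists!Y\,\phi(n,Y)\to\exists Z\,\forall n\in U\,\phi(n,(Z)_n)$, with extensional uniqueness;
- inductive generation: for all $U$ and $R$ there is a set which satisfies (3) and is contained in every set, and in any given formula, satisfying (3).

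The first group holds in mTT. Replacement is Lemma 8. Inductive generation is witnessed by $\mathrm{Acc}(U,R)$. So $\mathrm{mTT_{ind}}$+AC interprets IARI, and (F3) completes the proof. ∎

## References

[Av] J. Avigad, Interpreting classical theories in constructive ones, *J. Symbolic Logic* 65 (2000).

[Be] M. Beeson, Recursive models for constructive set theories, *Ann. Math. Logic* 23 (1982).

[BeP] L. Beklemishev and F. Pakhomov, Reflection algebras and conservation results for theories of iterated truth, arXiv:1908.10302.

[BFPS] W. Buchholz, S. Feferman, W. Pohlers and W. Sieg, *Iterated Inductive Definitions and Subsystems of Analysis*, Lecture Notes in Math. 897, Springer, 1981.

[Br] S. Berardi, Classical and intuitionistic arithmetic with higher order comprehension coincide on inductive well-foundedness, *CSL 2015*.

[BuP] W. Buchholz and W. Pohlers, Provable wellorderings of formal theories for transfinitely iterated inductive definitions, *J. Symbolic Logic* 43 (1978).

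[CM] M. Contente and M. E. Maietti, On the compatibility of constructive predicative mathematics with Weyl's classical predicativity, arXiv:2407.04161.

[F64] S. Feferman, Systems of predicative analysis, *J. Symbolic Logic* 29 (1964).

[F70] S. Feferman, Formal theories for transfinite iterations of generalized inductive definitions and some subsystems of analysis, in *Intuitionism and Proof Theory*, North-Holland, 1970.

[F82] S. Feferman, Iterated inductive fixed-point theories: application to Hancock's conjecture, in *Patras Logic Symposion*, North-Holland, 1982.

[Fr] H. Friedman, Classically and intuitionistically provably recursive functions, in *Higher Set Theory*, Lecture Notes in Math. 669, Springer, 1978.

[GR] E. Griffor and M. Rathjen, The strength of some Martin-Löf type theories, *Arch. Math. Logic* 33 (1994).

[IMMS] H. Ishihara, M. E. Maietti, S. Maschio and T. Streicher, Consistency of the intensional level of the Minimalist Foundation with Church's thesis and axiom of choice, *Arch. Math. Logic* 57 (2018).

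[M09] M. E. Maietti, A minimalist two-level foundation for constructive mathematics, *Ann. Pure Appl. Logic* 160 (2009).

[M12] M. E. Maietti, Consistency of the minimalist foundation with Church thesis and Bar Induction, manuscript, 2012.

[MMR21] M. E. Maietti, S. Maschio and M. Rathjen, A realizability semantics for inductive formal topologies, Church's Thesis and Axiom of Choice, *Log. Methods Comput. Sci.* 17(2) (2021).

[MMR22] M. E. Maietti, S. Maschio and M. Rathjen, Inductive and coinductive topological generation with Church's thesis and the Axiom of Choice, *Log. Methods Comput. Sci.* 18(4) (2022).

[MS] M. E. Maietti and P. Sabelli, Equiconsistency of the Minimalist Foundation with its classical version, *Ann. Pure Appl. Logic* 176 (2025), 103524.

[Si] S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
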